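# Murray's law and the cost of perfusion from three-dimensional Stokes flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study regions of $\mathbb R^3$, of arbitrary shape and topology, that carry a viscous fluid from given inlets to given outlets at least cost. The cost is the Stokes dissipation plus a price for the volume. As the slenderness parameter $\epsilon$ tends to zero, we prove that the minimal cost converges to $3(2\pi)^{1/3}$ times the Gilbert–Xia branched transport cost with exponent $2/3$. Optimal regions collapse onto optimal networks, their cross sections become discs carrying Poiseuille flow, and their radii obey Murray's cube law. For $N$ outlets filling a cube the exponent is critical. We show that the minimal cost is then asymptotic to a universal constant times $\log N$ when $\epsilon\to0$ and $N\to\infty$ together with $\epsilon^2\log N\to0$. The upper bounds come from a Poiseuille velocity ansatz, and the lower bounds from Saint-Venant's inequality applied to limits of streamlines.

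## 1. Introduction

We derive the classical 1D theory of optimal vascular networks from the 3D Stokes equations, without assuming that the fluid moves in pipes.

Murray [17] proposed in 1926 that blood vessels minimize the power lost to viscosity plus a metabolic cost proportional to the blood volume. For a circular pipe obeying Poiseuille's law, this makes the flux proportional to the cube of the radius, and the cost per unit length proportional to the power $2/3$ of the flux. Minimizing such a cost over networks is the branched transport problem of Gilbert [10], Xia [24] and Maddalena, Solimini and Morel [13]; see [3]. This reasoning takes for granted that the best region is a network of thin round tubes. The problem we settle is whether that is true.

Earlier results come from three directions.

- For a *given* network of thin pipes, the laws of Poiseuille and Kirchhoff have been justified asymptotically [14].
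- Optimal Stokes domains are widely computed [4], but their shape is not known. Henrot and Privat [11] showed that at fixed aspect ratio, with their inlet and outlet conditions, the cylinder is not an optimal pipe.
- Oudet and Santambrogio [19] approximated branched transport by energies built from $|\nabla u|^2$ and $|u|^\beta$ with $0<\beta<1$. They proved $\Gamma$-convergence in the plane, and Monteil [15] added the divergence constraint there. Murray's energy is the endpoint $\beta=0$ in dimension three.

Related limits are known for phase field energies with an auxiliary variable [6], for the scalar cross-sectional problem [16], and for superconductors [7]. To our knowledge the Stokes problem has remained open.

A second question arises when the outlets fill a volume. The exponent $2/3$ is exactly the one at which irrigating Lebesgue measure in $\mathbb R^3$ becomes infinitely expensive [3, 8]. Bernot, Caselles and Morel [2] showed that a tree of Poiseuille tubes irrigating a volume cannot have finite dissipation. In an idealized Murray tree every generation has the same cost [22], which suggests logarithmic growth. We prove this growth, with a sharp constant, among all 3D domains.

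Our starting point is the method of Ohm and Strikwerda [18] for a single vessel of prescribed shape. They build a 3D Poiseuille velocity from a 1D solution, cut it off where the vessel is not nearly cylindrical, and control that region through its small size. Applied at the junctions of a network, and then at all scales at once, this gives our upper bounds. Since our domain is unknown, we also need a converse. We obtain it by passing to the limit in the streamlines, viewed as random connected sets.

We do not obtain a rate for the lower bounds, and we characterize the constant in the logarithmic law without computing it. The fluid is Newtonian and the walls are rigid and impermeable.

### 1.1. Setup

Fix an open ball $B\subset\mathbb R^3$. The inlets and outlets are described by
$$\mu=\sum_i a_i\delta_{x_i},\qquad x_i\in B,$$
with finitely many distinct points $x_i$. The positive weights sum to $1$ and the negative weights to $-1$. Fix a smooth $\psi\ge0$ of integral one, supported in the unit ball, and set
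$$f_\epsilon(x)=\epsilon^{-3}\sum_i \operatorname{sign}(a_i)\,\psi\Big(\frac{x-x_i}{\epsilon|a_i|^{1/3}}\Big).$$
The $i$th term has integral $a_i$.

### 1.2. The models

In the 3D model we choose an open set $\Omega\subset B$ and solve
$$-\Delta u+\nabla p=0,\quad \operatorname{div}u=f_\epsilon\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .$$
The cost of $\Omega$ is $\epsilon^4\int|\nabla u|^2+\epsilon^{-2}|\Omega|$. For viscosity $\nu$, total flux $Q_0$, length scale $L$ and price $\kappa$ per unit volume, this is Murray's cost in units of $L(\nu Q_0^2\kappa^2)^{1/3}$, with $\epsilon^6=\nu Q_0^2/(\kappa L^6)$. Using the symmetric gradient would only add the constant $\epsilon^4\int f_\epsilon^2=O(\epsilon)$.

The Stokes velocity minimizes the Dirichlet integral under its constraints. Also, each $u\in H^1_0(B)$ lies in $H^1_0(\Omega)$ for open sets $\Omega$ of volume arbitrarily close to $|\{u\ne0\}|$. The least cost over all $\Omega$ is therefore
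$$\mathcal E_\epsilon(\mu)=\min\big\{\mathcal F_\epsilon(u):u\in H_0^1(B;\mathbb R^3),\ \operatorname{div}u=f_\epsilon\big\},$$
$$\mathcal F_\epsilon(u)=\epsilon^4\int|\nabla u|^2+\epsilon^{-2}|\{u\ne0\}| .$$
The minimum exists by the direct method. We extend $u$ by zero outside $B$.

In the 1D model, a *network* is a vector measure $T=\theta\tau\,\mathcal H^1|_\Sigma$. Here $\Sigma$ is countably rectifiable, $\tau$ is a unit tangent, and the flux $\theta\ge0$ is integrable. Set
$$\mathbf M(T)=\int_\Sigma\theta^{2/3}\,d\mathcal H^1,\qquad \mathcal G(\mu)=\inf\{\mathbf M(T):\operatorname{div}T=\mu\}.$$
We use the following known result ([3, 24]; see [20] for the equivalence of the formulations).

**Proposition 1.1.** *The infimum $\mathcal G(\mu)$ is attained. Every minimizer is a finite forest of straight segments in the convex hull of the $x_i$, with constant flux on each segment.*

The two models are linked by
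$$c_0=3(2\pi)^{1/3},\qquad R_\theta=\Big(\frac{4\theta}{\pi}\Big)^{1/3},\qquad P_\theta(y)=\frac{(R_\theta^2-|y|^2)_+}{2R_\theta},\quad y\in\mathbb R^2 .$$
The function $P_\theta$ is the Poiseuille profile of flux $\theta$ in a disc of radius $R_\theta$.

### 1.3. Theorem statements

**Theorem 1.2 (3D to 1D convergence).** *For $\mu$ as above, $\mathcal E_\epsilon(\mu)\to c_0\mathcal G(\mu)$ as $\epsilon\to0$.*

The next result describes minimizers and almost minimizers.

**Theorem 1.3 (Murray's law).** *Let $u_\epsilon$ be admissible fields with $\mathcal F_\epsilon(u_\epsilon)\to c_0\mathcal G(\mu)$ along a sequence $\epsilon\to0$. There are a subsequence and a minimizing network $\theta\tau\mathcal H^1|_\Sigma$ such that*
$$\epsilon^{-2}1_{\{u_\epsilon\ne0\}}\,dx\rightharpoonup\pi R_\theta^2\,\mathcal H^1|_\Sigma .$$
*Let $\{x(t):t\in I\}$ be a closed segment interior to an edge. Let $r>0$ be such that the cylinder of radius $2r$ about this segment meets $\Sigma$ only along its axis. For $y\perp\tau$ with $|y|<r/\epsilon$, put $U_t(y)=\epsilon^2u_\epsilon(x(t)+\epsilon y)$. Then*
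$$\inf_{y_0}\bigg(\int_{|y|<r/\epsilon}\big|\nabla_y\big(U_t-P_\theta(\cdot-y_0)\tau\big)\big|^2dy+\big|\{U_t\ne0\}\,\triangle\,\{|y-y_0|<R_\theta\}\big|\bigg)\to0$$
*in measure on $I$.*

Thus a branch with flux $\theta$ is asymptotically a round vessel of radius $\epsilon R_\theta$. Since $R_\theta^3$ is proportional to $\theta$, the cubes of the radii balance at every junction. This is Murray's law.

For the perfusion problem, let $Q=[-\frac12,\frac12]^3\subset B$ and fix an inlet $x_0\in B\setminus Q$. For $n$ a power of two, divide $Q$ into $n^3$ equal cells, and let $\sigma_n$ put mass $n^{-3}$ at the center of each. Define
$$b(n)=\mathcal G(\delta_0-\sigma_n),\qquad c_*=\inf_{n=2,4,8,\dots}\frac{b(n)}{\log n}.$$

**Theorem 1.4 (Cost of perfusion).** *We have $0<c_*<\infty$. Let $\epsilon\to0$, and let $h\to0$ through powers of $\frac12$, with $\epsilon^2|\log h|\to0$. Then*
$$\frac{\mathcal E_\epsilon(\delta_{x_0}-\sigma_{1/h})}{|\log h|}\to c_0c_* ,$$
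*and minimizers satisfy $|\{u\ne0\}|=(\frac23c_0c_*+o(1))\,\epsilon^2|\log h|$.*

The number of outlets is $N=h^{-3}$. The condition $\epsilon^2|\log h|\to0$ says that the vessels occupy a vanishing fraction of the tissue. No other relation between $\epsilon$ and $h$ is required.

Section 2 compares the two energies. Theorems 1.2 and 1.3 are proved in section 3, and Theorem 1.4 in section 4. Two planar inequalities are proved in the appendix.

## 2. Comparing the 3D and 1D energies

Constants $C$ are absolute unless stated otherwise.

### 2.1. Preliminaries

For a compact set $X$, consider triples $(K,x,y)$, where $K\subset X$ is a continuum (a compact connected set) and $x,y\in K$. With the Hausdorff distance on $K$, these triples form a compact metric space. A *plan* in $X$ is a probability measure $\mathbb P$ on this space, with expectation $\mathbb E$. Its *flux* is $\varphi(z)=\mathbb P\{z\in K\}$.

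We say that a plan is *carried by* a function $w\ge0$ if
$$\mathbb E\,\mathcal H^1(K\cap A)\le\int_Aw\qquad\text{for all Borel sets }A.$$
Plans are a variant of the traffic plans of [3]. We use continua in place of curves because the energy does not bound the length of streamlines.

We need three standard facts.

**(a)** Let $u\in L^1$ vanish outside $\overline B$, and suppose that the positive and negative parts of $\operatorname{div}u$ are probability measures. By Smirnov's decomposition [23], there is a plan in $\overline B$, concentrated on rectifiable arcs from $x$ to $y$ and carried by $|u|$, under which $x$ has law $(\operatorname{div}u)_+$ and $y$ has law $(\operatorname{div}u)_-$.

**(b)** A continuum $K$ of finite length is rectifiable, and any two of its points are joined by a simple arc in $K$ [1]. At $\mathcal H^1$-a.e. $z\in K$, the sets $(K-z)/r$ converge locally in Hausdorff distance to the tangent line as $r\to0$. This follows from the existence of approximate tangents and the bound $\mathcal H^1(K\cap B_\rho(z'))\ge\rho$, valid for $z'\in K$ and $\rho<\frac12\operatorname{diam}K$.

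**(c)** Let $\lambda$ be a finite measure. The set where $\limsup_{r\to0}\lambda(B_r(z))/r>0$ is $\sigma$-finite for $\mathcal H^1$. If $\Sigma$ is countably rectifiable, then $\Theta(z)=\lim_{r\to0}\lambda(B_r(z))/2r$ exists a.e. on $\Sigma$, and $\Theta\,\mathcal H^1|_\Sigma\le\lambda$.

Suppose that $\mathbb P$ is carried by $w$, and let $D_t$ be the cross sections of a cylinder. Projection onto the axis does not increase length. Hence the integral of $\mathbb P\{K\cap D_t\ne\varnothing\}$ over any interval of $t$ is at most the integral of $w$ over the corresponding part of the cylinder. It follows that
$$\mathbb P\{K\cap D_t\ne\varnothing\}\le\min\Big(1,\int_{D_t}w\Big)\qquad\text{for a.e. }t.\tag{2.1}$$

### 2.2. Key inequalities

For $V\in H^1(\mathbb R^2)$, let $J(V)=\int|\nabla V|^2+|\{V\ne0\}|$.

**Lemma 2.1 (Optimal cross section).** *We have $J(V)\ge c_0|\int V|^{2/3}$, with equality for $P_\theta$. Suppose that $\int V_j\to\theta>0$ and $J(V_j)\to c_0\theta^{2/3}$. Then, along a subsequence and after translations, $\nabla V_j\to\nabla P_\theta$ in $L^2$ and $1_{\{V_j\ne0\}}\to1_{\{P_\theta\ne0\}}$ in $L^1$.*

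For Theorem 1.4 we must separate vessels of different sizes. In a Murray vessel the rescaled speed $\epsilon^2|u|$ is comparable to $\theta^{1/3}$, so we do this with a weight on the speed. For $0<s\le1$ and $M\ge2$, define
$$\omega(W)=\min\Big(\frac Ws,\,1,\,\frac MW\Big),\qquad H(q)=\min\Big(q^{2/3},\,\frac q{Ms}\Big),$$
with $\omega(0)=0$. We also allow the *unweighted case* $s=0$, $M=\infty$, in which $\omega=1_{(0,\infty)}$ and $H(q)=q^{2/3}$. In both cases $H$ is concave, increasing and subadditive. For $w\ge0$, set
$$e_\epsilon[w]=\omega(\epsilon^2w)\big(\epsilon^4|\nabla w|^2+\epsilon^{-2}\big).$$

**Lemma 2.2 (Flux through a disc).** *Let $D\subset D'$ be concentric planar discs of radii $r\ge\epsilon$ and $2r$. Let $w\in H^1(D')$ be nonnegative and vanish on at least half of $D'$. Put $e=\int_{D'}e_\epsilon[w]$ and $\eta=\epsilon/r+1/M$. If $0\le q\le\min(1,\int_Dw)$, then*
$$q\le\big((1+C\eta)\,e/c_0\big)^{3/2}+Cse\qquad\text{and}\qquad c_0H(q)\le(1+C\eta)\,e .$$

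Both lemmas are proved in Appendix A.

### 2.3. Velocity ansatz

**Proposition 2.3.** *Let $T$ be a network in $B$ with $\operatorname{div}T=\mu$. Suppose that it consists of finitely many segments, meeting only at their endpoints and each carrying constant flux. For small $\epsilon$ there is an admissible $u$, supported within distance $C_T\epsilon$ of $T$, with*
$$|\nabla u|\le C_T\epsilon^{-3},\qquad\mathcal F_\epsilon(u)\le c_0\mathbf M(T)+C_T\epsilon .$$

*Proof.* We include the points $x_i$ among the vertices. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. On an edge of length $\ell$, direction $\tau$ and flux $\theta$, use an axial coordinate $t\in[0,\ell]$ and a transverse coordinate $y$, and define
$$u_{\rm edge}=\epsilon^{-2}P_\theta(y/\epsilon)\Big(\chi\Big(\frac t\epsilon\Big)-\chi\Big(\frac{t-\ell}\epsilon\Big)\Big)\tau .$$
Its divergence is supported near the two endpoints, where it has integrals $\theta$ and $-\theta$. Therefore
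$$f_\epsilon-\sum\operatorname{div}u_{\rm edge}=\sum_z\epsilon^{-3}g_z\Big(\frac{x-z}\epsilon\Big),$$
where $z$ runs over the vertices. Each $g_z$ is Lipschitz, compactly supported and independent of $\epsilon$. It has mean zero because $\operatorname{div}T=\mu$.

Bogovskii's operator on a ball [9] gives a compactly supported $v_z\in W^{2,4}\subset C^1$ with $\operatorname{div}v_z=g_z$. Set
$$u=\sum u_{\rm edge}+\sum_z\epsilon^{-2}v_z\Big(\frac{x-z}\epsilon\Big).$$
Then $\operatorname{div}u=f_\epsilon$, and the bounds on the support and the gradient hold.

Outside balls of radius $C_T\epsilon$ about the vertices, the tubes are disjoint and $u$ is exactly Poiseuille flow. Its energy per unit length is $J(P_\theta)=c_0\theta^{2/3}$. Inside the balls, the energy density is at most $C_T\epsilon^{-2}$ and the volume is at most $C_T\epsilon^3$. $\square$

### 2.4. Energy estimate

The converse to Proposition 2.3 is the following.

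**Proposition 2.4.** *Fix $s$, $M$ and a compact subset $X$ of an open set $U$. Let $\epsilon_j\to0$, and let $w_j\in H^1(U)$ be nonnegative with $|\{w_j>0\}|\to0$. Suppose that the measures $\lambda_j=e_{\epsilon_j}[w_j]\,dx$ have bounded mass and converge weakly in $U$ to $\lambda$. Let $\mathbb P_j$ be plans in $X$, carried by $w_j$ and converging weakly to a plan $\mathbb P$ with flux $\varphi$.*

*Then $\mathbb E\,\mathcal H^1(K)<\infty$, and there is a countably rectifiable set $\Sigma$ such that*
$$\mathbb E\,\mathcal H^1(K\setminus\Sigma)\le Cs\,\lambda(U),\qquad c_0H(\varphi)\,\mathcal H^1|_\Sigma\le(1+C/M)\,\lambda .\tag{2.2}$$

*Proof.* Consider any fixed cylinder whose concentric copy of twice the radius lies in $U$. Since $|\{w_j>0\}|\to0$, the hypotheses of Lemma 2.2 hold on all its cross sections outside a set of $t$ whose measure tends to zero. By (2.1), the lemma applies there with $q=\mathbb P_j\{K\cap D_t\ne\varnothing\}$.

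*Step 1: the probability of meeting a ball.* For $z\in X$ and small $r$, consider the open event
$$O(z,r)=\{K\cap B_r(z)\ne\varnothing,\ \operatorname{diam}K>8r\}.$$
On this event, a subcontinuum of $K$ joins $B_r(z)$ to the boundary of $z+[-2r,2r]^3$ within that cube. So, in one of the six coordinate directions, $K$ meets every disc of radius $3r$ centered on the axis through $z$ at height $t\in(r,2r)$.

In each direction, and for large $j$, we may choose a height where Lemma 2.2 applies and $e\le2\lambda_j(\overline{B_{7r}(z)})/r$. Since the event is open and its probability is at most one, letting $j\to\infty$ gives
$$\mathbb P(O(z,r))\le C\Big(\min\Big(1,\frac{\lambda(B_{8r}(z))}r\Big)^{1/2}+s\Big)\frac{\lambda(B_{8r}(z))}r .\tag{2.3}$$

*Step 2: rectifiability.* Let $A\subset X$ be closed, and let $\{z_i\}$ be a maximal $r$-separated subset of $A$. The balls $B_r(z_i)$ cover $A$, and the balls $B_{8r}(z_i)$ have bounded overlap. By Fatou's lemma,
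$$\mathbb E\,\mathcal H^1(K\cap A)\le\liminf_{r\to0}\,2r\sum_i\mathbb P(O(z_i,r)).$$
With $A=X$, (2.3) gives $\mathbb E\,\mathcal H^1(K)\le C\lambda(U)$. With
$$A=\{z\in X:\lambda(B_r(z))\le\alpha r\text{ for all }r\le r_0\},$$
it gives the bound $C(\alpha^{1/2}+s)\lambda(U)$. Let $r_0\to0$ and then $\alpha\to0$. We obtain
$$\mathbb E\,\mathcal H^1(K\setminus Z)\le Cs\lambda(U),$$
where $Z\subset X$ is the set on which $\lambda$ has positive upper density.

By fact (c), $Z$ is $\sigma$-finite, so Fubini's theorem gives $\mathbb E\,\mathcal H^1|_{K\cap Z}=\varphi\,\mathcal H^1|_Z$. By fact (b), this measure vanishes on purely unrectifiable sets. Hence $\Sigma=Z\cap\{\varphi>0\}$ is countably rectifiable, after removal of a null set, and the first bound in (2.2) holds.

*Step 3: the sharp constant.* We adapt the usual proof of Gołąb's theorem [1]. By facts (b) and (c) and Fubini's theorem, $\mathcal H^1$-a.e. $z\in\Sigma$ has two properties. The density $\Theta(z)$ exists, and for $\mathbb P$-a.e. $K$ containing $z$, the sets $(K-z)/r$ converge to the tangent line of $\Sigma$ at $z$.

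Fix such a $z$, and let $\alpha$ be the reciprocal of a large integer. Let $\mathcal C_r$ be the closed cylinder centered at $z$ along the tangent line, with length $2r$ and radius $\alpha r$. Divide its interior into open pieces of length $\alpha r$. Let $G_r$ be the event that

- $\operatorname{diam}K>4r$;
- $K$ avoids the lateral surface of $\mathcal C_r$;
- $K$ meets every one of the pieces.

This event is open, and $\liminf_{r\to0}\mathbb P(G_r)\ge\varphi(z)$.

If $K\in G_r$, every component of $K\cap\mathcal C_r$ meets $\partial\mathcal C_r$, and therefore meets one of the two flat ends. The projection of $K\cap\mathcal C_r$ onto the axis thus misses at most one interval. This interval has length at most $2\alpha r$. Writing $q_j(t)=\mathbb P_j\{K\cap D_t\ne\varnothing\}$, we get
$$\int_{-r}^r\big(\mathbb P_j(G_r)-q_j(t)\big)_+\,dt\le2\alpha r .$$
So $q_j(t)\ge\mathbb P_j(G_r)-\sqrt\alpha$ outside a set of measure $2\sqrt\alpha\,r$.

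Integrate the second inequality of Lemma 2.2 in $t$ and let $j\to\infty$. This gives
$$2r(1-\sqrt\alpha)\,c_0H\big((\mathbb P(G_r)-\sqrt\alpha)_+\big)\le(1+C/M)\,\lambda\big(B_{(1+3\alpha)r}(z)\big).$$
Divide by $2r$, and let $r\to0$ and then $\alpha\to0$. We find $c_0H(\varphi(z))\le(1+C/M)\Theta(z)$. The second bound in (2.2) follows from fact (c). $\square$

## 3. Proof of Theorems 1.2 and 1.3

### 3.1. Convergence of the energy

Propositions 1.1 and 2.3 give $\mathcal E_\epsilon(\mu)\le c_0\mathcal G(\mu)+C_\mu\epsilon$.

Conversely, let $u_\epsilon$ be admissible fields with bounded energy. Pass to a subsequence along which
$$\big(\epsilon^4|\nabla u_\epsilon|^2+\epsilon^{-2}1_{\{u_\epsilon\ne0\}}\big)dx\rightharpoonup\lambda ,$$
and along which the plans given by fact (a) converge. Under the limit plan, $x$ has law $\mu_+$ and $y$ has law $\mu_-$.

We apply Proposition 2.4 in the unweighted case, with $w=|u_\epsilon|$ and a further subsequence if needed. Since $|\nabla w|\le|\nabla u_\epsilon|$, it shows that almost every $K$ lies in $\Sigma$ up to a null set, and that $c_0\varphi^{2/3}\mathcal H^1|_\Sigma\le\lambda$.

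By fact (b) and the Jankov–von Neumann selection theorem, we may choose measurably a simple arc $\gamma\subset K$ from $x$ to $y$. Let $\tau_\gamma$ be its unit tangent. Then
$$T=\mathbb E\big[\tau_\gamma\,\mathcal H^1|_\gamma\big]$$
is a network on $\Sigma$, with $\operatorname{div}T=\mu$ and flux $\theta\le\varphi\le1$. Consequently
$$c_0\theta^{2/3}\mathcal H^1|_\Sigma\le\lambda,\qquad c_0\mathcal G(\mu)\le c_0\mathbf M(T)\le\lambda(\mathbb R^3)=\lim\mathcal F_\epsilon(u_\epsilon).\tag{3.1}$$
This proves Theorem 1.2. $\square$

### 3.2. Shape of the vessels

Under the hypothesis of Theorem 1.3, all inequalities in (3.1) are equalities. So $T$ is a minimizer. Discarding the part of $\Sigma$ where $\theta=0$, we see that $\Sigma$ is a finite forest and
$$\lambda=c_0\theta^{2/3}\mathcal H^1|_\Sigma .$$

The energy on any compact set disjoint from $\Sigma$ therefore tends to zero. Let $F$ be a compact planar set disjoint from $\Sigma$, and cover it by finitely many discs whose doubles avoid $\Sigma$. Lemma 2.2 gives
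$$\int_{F+\xi}|u_\epsilon|\to0\quad\text{in measure, for }\xi\text{ in a small ball about }0\in\mathbb R^3.\tag{3.2}$$

Let $D_t$ and $D_t'$ be the discs of radii $r$ and $2r$ normal to the edge at $x(t)$. We claim that
$$\int_{D_t}u_\epsilon\cdot\tau\to\theta\quad\text{in measure on }I.\tag{3.3}$$
Removing a point $x(t_0)$ from the forest cuts off an upstream subtree whose weights $a_i$ sum to $\theta$. Enclose this subtree in a thin polyhedron that contains no other part of $\Sigma$. We arrange that its boundary meets $\Sigma$ only at $x(t_0)$, in the interior of a small face normal to $\tau$.

For small $\epsilon$, the flux of $u_\epsilon$ out of every small translate of the polyhedron equals $\theta$. By (3.2), the other faces contribute $o(1)$ in measure, and so does the part of $D_t$ outside the distinguished face. This proves (3.3) near $t_0$, and hence on $I$.

Let $e_\epsilon(t)$ be the integral of the energy density of $u_\epsilon$ over $D_t'$. By (3.3) and Lemma 2.2, $(c_0\theta^{2/3}-e_\epsilon)_+\to0$ in measure. The form of $\lambda$ gives $\int_Ie_\epsilon\to c_0\theta^{2/3}|I|$. Hence $e_\epsilon\to c_0\theta^{2/3}$ in $L^1(I)$. Moreover, the energy and the integral of $|u_\epsilon|$ on $D_t'\setminus D_t$ tend to zero in measure.

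Every subsequence has a further subsequence along which all these limits hold for a.e. $t$. Fix such a $t$, and define $U_t$ on $|y|<2r/\epsilon$ by the formula in the theorem. Let $V=\zeta\,U_t\cdot\tau$, where the cutoff $\zeta$ equals one for $|y|\le r/\epsilon$, vanishes for $|y|\ge2r/\epsilon$, and has gradient $O(\epsilon/r)$. Then $\int V\to\theta$. The norm $\|U_t\|_{L^2}$ is bounded, by (A.1) below, so
$$J(V)\le\int|\nabla_y(U_t\cdot\tau)|^2+|\{U_t\cdot\tau\ne0\}|+o(1)\le e_\epsilon(t)+o(1).$$

Lemma 2.1 now applies to $V$. Since $J(V)$ and $e_\epsilon(t)$ have the same limit, the gradients of the transverse components of $U_t$ tend to zero in $L^2$. For the same reason, $\{U_t\ne0\}\setminus\{V\ne0\}$ has vanishing area. This proves the assertion about cross sections.

Finally, the rescaled area of the cross section is at most $e_\epsilon(t)$, so it converges to $\pi R_\theta^2$ in $L^1(I)$. Any weak limit of $\epsilon^{-2}1_{\{u_\epsilon\ne0\}}dx$ is bounded by $\lambda$, which charges neither the vertices nor the complement of $\Sigma$. The limit is therefore $\pi R_\theta^2\mathcal H^1|_\Sigma$. $\square$

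## 4. Proof of Theorem 1.4

### 4.1. Properties of the 1D model

**Lemma 4.1.** *We have $b(n)/\log n\to c_*$ as $n\to\infty$ through powers of two, and $0<c_*<\infty$.*

*Proof.* Shrinking a network by the factor $1/n$ and multiplying its flux by $n^{-3}$ multiplies its cost by $n^{-3}$. Attach such a copy of an optimal network for $b(n')$ at each outlet of an optimal network for $b(n)$. This gives $b(nn')\le b(n)+b(n')$, and Fekete's lemma gives convergence to $c_*<\infty$.

An optimal network for $b(n)$ is a tree on which $\theta$ decreases away from the origin. For dyadic $r\in[1/n,1]$, the set $\Sigma_r=\{\theta\ge r^3\}\cup\{0\}$ is therefore connected. The fraction of outlets within distance $r$ of it is at most $Cr^2(\mathcal H^1(\Sigma_r)+r)$.

For $r$ below an absolute constant, it follows that either $r^2\mathcal H^1(\Sigma_r)\ge c>0$, or half of the outlets are at distance at least $r$ from $\Sigma_r$. In the second case $\int_{\{\theta<r^3\}}\theta\,d\mathcal H^1\ge r/2$. In either case,
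$$\int\Big(r^21_{\{\theta\ge r^3\}}+\frac\theta r1_{\{\theta<r^3\}}\Big)d\mathcal H^1\ge c .$$
The sum of the integrands over dyadic $r$ is at most $C\theta^{2/3}$. Hence $b(n)\ge c\log n-C$. $\square$

### 4.2. Upper bound

Fix a power of two $n\ge2$ and a number $\alpha>0$. The $k$th *generation* consists of the cells of $Q$ of side $n^{-k}$. Each such cell, with center $z$, is the image of $Q$ under the homothety $x\mapsto z+n^{-k}x$.

We first choose a polygonal network $T$ in the interior of $Q$ such that $\operatorname{div}T=\delta_0-\sigma_n$, $\mathbf M(T)\le b(n)+\alpha$, and $T$ shares no segment with any of its images for $k\ge1$.

To do so, note that the fixed points of the homotheties form a countable set. Their coordinates have the form $\text{odd}/(2(n^k-1))$. The coordinates of the terminals are $0$ or $\text{odd}/(2n)$, so no terminal is a fixed point. Insert a vertex in each edge of an optimal network, and perturb all nonterminal vertices generically. Then no two edges are parallel, and no line containing an edge passes through a fixed point. This gives the required $T$.

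Let $u_0$ be the field given by Proposition 2.3 for $T$. For small $\epsilon$ it is supported in $Q$. On a cell of generation $k$ with center $z$, define
$$u_k(x)=n^{-k}u_0\big(n^k(x-z)\big).$$
Then $\mathcal F_\epsilon(u_k)=\mathcal F_\epsilon(u_0)$ and $|\nabla u_k|\le C_T\epsilon^{-3}$. The sinks of $u_k$ coincide with the sources of $u_{k+1}$.

Write $1/h=n^Gn'$ with $1\le n'<n$. The field $\sum_{k<G}u_k$ becomes admissible after we add a pipe from $x_0$ to $0$ and, if $n'>1$, a last generation built from an optimal network for $b(n')$. These additions have energy at most $C_n$. Since $\mathcal F_\epsilon^{1/2}$ is subadditive and $G\to\infty$, they do not affect the limit.

It remains to bound the interaction of different generations. Let $S_k=\{u_k\ne0\}$ and $o_k=\epsilon^{-2}|S_0\cap S_k|$. By self-similarity,
$$\mathcal F_\epsilon\Big(\sum_{k<G}u_k\Big)\le G\Big(\mathcal F_\epsilon(u_0)+C_T\sum_{k=1}^Go_k\Big).$$
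The set $S_0$ meets at most $C_Tn^{3k}(\epsilon+n^{-k})^2$ cells of generation $k$. In each of them, $S_k$ has volume at most $C_T\epsilon^2n^{-3k}$. Hence
$$o_k\le C_T(\epsilon^2+n^{-2k}).$$
For fixed $k$ we also have $o_k\to0$ as $\epsilon\to0$, because the corresponding networks meet in finitely many points. Since $\epsilon^2G\to0$, dominated convergence gives $\sum_{k\le G}o_k\to0$. Therefore
$$\limsup\frac{\mathcal E_\epsilon(\delta_{x_0}-\sigma_{1/h})}{|\log h|}\le\frac{c_0(b(n)+\alpha)}{\log n}.$$
Letting $\alpha\to0$ and taking the infimum over $n$ gives the upper bound $c_0c_*$.

### 4.3. Lower bound at one scale

Let $n\ge M\ge2$ be powers of two, and take $s=1/(Mn)$. Then
$$H(q)=\min(q^{2/3},nq).$$
The useful property of this cost is that $H(q)=q^{2/3}$ whenever $q$ is an integer multiple of $n^{-3}$. Let $Q'$ be the open cube concentric with $Q$ of side $1+1/M$.

**Lemma 4.2.** *There is $\epsilon_0=\epsilon_0(n,M)>0$ with the following property. Let $\epsilon\le\epsilon_0$, and let $w\in H^1(Q')$ be nonnegative with $|\{w>0\}|\le\epsilon_0$. Suppose that $w$ carries a plan in $Q$ under which $x\in\partial Q$ almost surely, and $y$ lies in the interior of each of the $n^3$ cells with probability $n^{-3}$. Then*
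$$(1+C/M)\int_{Q'}e_\epsilon[w]\ge c_0\big(b(n)-C\big).$$

*Proof.* Suppose not. We obtain a sequence with bounded weighted energy that satisfies the hypotheses of Proposition 2.4, after passing to a subsequence. We may assume that the $n^3$ conditional laws given the cell of $y$ converge as well. The limit plan is then $\mathbb P=n^{-3}\sum_i\mathbb P^i$, where under $\mathbb P^i$ the point $y$ lies in the $i$th closed cell. By (2.2),
$$\int_\Sigma H(\varphi)\,d\mathcal H^1+n\,\mathbb E\,\mathcal H^1(K\setminus\Sigma)\le\frac{1+C/M}{c_0}\,\lambda(Q').\tag{4.1}$$
It suffices to show that the left side is at least $b(n)-C$. Enlarging $C$ in the statement then gives a contradiction.

For each $i$, sample $(K_i,x_i,y_i)$ from $\mathbb P^i$. Add two connecting pieces:

- the segment $S_i$ from $y_i$ to the center of the $i$th cell;
- the polygonal path $A_i$ from $0$ to $x_i$ through the centers of the successive dyadic squares of $\partial Q$ containing $x_i$.

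Let $\theta_K=n^{-3}\sum_i1_{K_i}$, and define $\theta_S$ and $\theta_A$ in the same way.

The continuum $A_i\cup K_i\cup S_i$ has finite length, so it contains a simple arc from $0$ to the $i$th outlet. Giving each arc flux $n^{-3}$ produces a competitor for $b(n)$. Its flux is at most $\theta_A+\theta_K+\theta_S$, which is an integer multiple of $n^{-3}$. By subadditivity of $H$,
$$b(n)\le\int\theta_A^{2/3}\,d\mathcal H^1+\int H(\theta_K)\,d\mathcal H^1+n\int\theta_S\,d\mathcal H^1 .$$

The last term is at most $1$. At dyadic level $k$, the paths $A_i$ use at most $6\cdot4^k$ segments, of length at most $C2^{-k}$ and with total flux one. By Hölder's inequality, the first term is at most $C\sum_k2^{-k}4^{k/3}\le C$.

For the middle term, $\mathbb E\,\theta_K=\varphi$. We use Jensen's inequality on $\Sigma$ and the bound $H(q)\le nq$ off $\Sigma$. They show that the expectation of this term is at most the left side of (4.1). $\square$

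### 4.4. Summing over scales

Let $u$ be admissible for $\delta_{x_0}-\sigma_{1/h}$, and let $w=|u|$. We may assume that $\mathcal F_\epsilon(u)=O(|\log h|)$. Then $|\{w>0\}|\le\epsilon^2\mathcal F_\epsilon(u)\to0$.

Keep $n$ and $M$ fixed, and set
$$\Lambda=M^4n,\qquad L_k=nh\Lambda^k .$$
We use those $k\ge0$ for which $L_k\le1/M$. There are $|\log h|/\log\Lambda-O(1)$ of them.

For any $W>0$, at most one of the numbers $W/L_k$ lies in $(s/M,M^2]$, since the endpoints of this interval have ratio $\Lambda$. The weights of the others are bounded by two geometric series. Hence
$$\sum_k\omega(W/L_k)\le1+4/M .\tag{4.2}$$

Fix $k$. In $Q$, place cubes of side $L_k$ that are unions of outlet cells, on a grid of spacing $(1+1/M)L_k$. There are at least $(1-C/M)L_k^{-3}$ of them, and their open enlargements by the factor $1+1/M$ are disjoint. Discard those whose enlargement meets $\{w>0\}$ in volume greater than $\epsilon_0L_k^3$. This removes $o(1)L_k^{-3}$ cubes, uniformly in $k$.

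Consider a remaining cube, with center $z$. Under the plan of fact (a), an arc ends in this cube with probability $L_k^3$. Condition on this event, keep the part of the arc after its last visit to the boundary of the cube, and rescale the cube to $Q$. The resulting plan is carried by
$$w'(x)=L_k^{-1}w(z+L_kx),$$
and it satisfies the hypotheses of Lemma 4.2. Undoing the scaling and summing over the remaining cubes gives
$$\int\omega\Big(\frac{\epsilon^2w}{L_k}\Big)\big(\epsilon^4|\nabla w|^2+\epsilon^{-2}\big)\ge\big(1-C/M-o(1)\big)\,c_0\big(b(n)-C\big),$$
for $M$ and $n$ large. Summing over $k$ and using (4.2), we obtain
$$\liminf\frac{\mathcal F_\epsilon(u)}{|\log h|}\ge(1-C/M)\,\frac{c_0(b(n)-C)}{\log(M^4n)} .$$
Let $n\to\infty$ and then $M\to\infty$. By Lemma 4.1, the right side tends to $c_0c_*$. This proves the limit in Theorem 1.4.

The argument used only that each sink lies inside its own cell and that the source lies outside $Q$. It therefore gives the same lower bound for $\mathcal F_{a\epsilon}(u)$, for every fixed $a>0$. For minimizers, let $(\mathsf D,\mathsf V)$ be a limit point of the dissipation and volume terms, each divided by $c_0c_*|\log h|$. Then
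$$\mathsf D+\mathsf V=1,\qquad a^4\mathsf D+a^{-2}\mathsf V\ge1\quad\text{for all }a>0 .$$
Differentiating at $a=1$ gives $\mathsf V=2\mathsf D$, so $\mathsf V=2/3$. $\square$

## Appendix A. Inequalities

We use the scale-invariant Sobolev inequality
$$\|V\|_{L^2}\le C\|\nabla V\|_{L^1}\le C\,|\{V\ne0\}|^{1/2}\|\nabla V\|_{L^2}.\tag{A.1}$$
It holds on $\mathbb R^2$ when $\{V\ne0\}$ has finite area, and on a disc when $V$ vanishes on at least half of it.

### A.1. Optimal cross section

*Proof of Lemma 2.1.* Let $A=|\{V\ne0\}|$ and $\theta=|\int V|$. Saint-Venant's inequality [21] states that
$$8\pi\theta^2\le A^2\int|\nabla V|^2 .$$
For $V\not\equiv0$, equality holds only for parabolic profiles on discs; see [5] for the equality case of symmetrization. Thus $J(V)\ge8\pi\theta^2/A^2+A$. The right side is smallest at $A=\pi R_\theta^2$, where it equals $c_0\theta^{2/3}$. So the translates of $P_\theta$ are the only minimizers with integral $\theta>0$.

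For the second assertion we use concentration-compactness [12]. By (A.1), the $V_j$ are bounded in $H^1$. They do not tend to zero in $L^4$, since $\int V_j\to\theta$ and the areas $|\{V_j\ne0\}|$ are bounded. After translations, a subsequence therefore converges weakly and a.e. to some $V\ne0$.

Let $\zeta_R$ be a cutoff equal to one on $B_R$, supported in $B_{2R}$, with gradient $O(1/R)$. We use lower semicontinuity on $B_R$, and apply the first assertion to $(1-\zeta_R)V_j$ outside $B_R$. Letting $j\to\infty$ and then $R\to\infty$, and writing $\theta_1=\int V$, we get
$$c_0\theta^{2/3}\ge J(V)+c_0|\theta-\theta_1|^{2/3}\ge c_0\big(|\theta_1|^{2/3}+|\theta-\theta_1|^{2/3}\big).$$
Strict subadditivity and $J(V)>0$ force $\theta_1=\theta$ and $J(V)=c_0\theta^{2/3}$. So $V$ is a translate of $P_\theta$.

The two terms of $J$ are lower semicontinuous, so each converges separately. Together with the weak and a.e. convergence, this gives the stated strong convergence. $\square$

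### A.2. Flux through a disc

*Proof of Lemma 2.2.* If $e>c_0$, the first inequality holds because $q\le1$. So assume $e\le c_0$, and set $W(y)=\epsilon^2w(\epsilon y)$. On the rescaled discs,
$$\int_DW=\int_Dw,\qquad e=\int_{D'}\omega(W)\big(|\nabla W|^2+1\big).$$

Suppose first that $M<\infty$, and let $Y=\min((W-s)_+,M-s)$. Then $\int|\nabla Y|\le e/2$, so (A.1) gives
$$|\{W\ge M\}|\le Ce^2/M^2\le Ce/M^2 .$$
Define $V=\Phi(W)$, where $\Phi=0$ on $[0,s]$ and $\Phi'=\sqrt\omega$ on $(s,\infty)$. We obtain
$$\int_{D'}|\nabla V|^2+|\{V>0\}|\le(1+C/M^2)\,e,\qquad\|V\|_{L^2(D')}\le Ce,$$
the second bound by (A.1). In the unweighted case the same bounds hold with $V=W$.

Let $\zeta$ be a cutoff equal to one on $D$, supported in $D'$, with gradient $O(\epsilon/r)$. Then $J(\zeta V)\le(1+C\eta)e$, and Lemma 2.1 gives
$$\int_DV\le\big((1+C\eta)\,e/c_0\big)^{3/2}.$$

For $s<W\le M$ we have $W=s+V$. For $W>M$, integrating $\Phi'$ gives $W=s+V+(V-M+s)^2/(4M)$. Hence
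$$W\le W1_{\{W\le s\}}+s1_{\{V>0\}}+V+\frac{V^2}{4M}.$$
The first two terms have integral at most $Cse$. The last has integral at most $Ce^2/M\le Ce^{3/2}/M$. This proves the first inequality.

The second inequality follows by applying $H$, which is increasing and subadditive. We bound it by $q^{2/3}$ on the first term and by $q/(Ms)$ on the term $Cse$. $\square$
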